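\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\RR}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\title{Exact Hadwiger--Debrunner Numbers for Multiple Piercing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
A family of compact convex sets in $\RR^d$ with the $(p,q)$-property can
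be pierced by $p-q+1$ points when $q$ is large enough in terms of $p$.
For $d\ge3$, this requires $q$ to be at least a positive power of $p$.
We show that the range is far wider if every set has to be pierced $k$
times. In every dimension, the optimal bound $k(p-q+1)$ holds whenever
$q\ge C_d\log p/\log\log p$ and $k\ge p^{d+3}$. For $d\ge3$ this range
of $q$ is best possible up to the constant, and the exponent in the
condition on $k$ has to be linear in $d$.

The last assertion comes from a lower bound for weak $\eps$-nets whose
exponent is linear in the dimension. A net that has an $\Omega(\eps)$
fraction of its points in every heavy convex set may need
$\Omega(\eps^{-\lfloor d/2\rfloor})$ distinct points.
\end{abstract}

\section{Introduction}

\subsection{Background}

All families in this paper are finite indexed families of nonempty
compact convex sets in $\RR^d$, where $d\ge2$ is fixed. A family with at
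least $p$ members has the \emph{$(p,q)$-property} if any $p$ members
include $q$ that share a point. Alon and Kleitman \cite{AK92} proved that
for $p\ge q\ge d+1$, every such family can be pierced by a bounded number
of points. The best bound is the \emph{Hadwiger--Debrunner number}
$\HD_d(p,q)$. It is at least $p-q+1$, and Hadwiger and Debrunner
\cite{HD57} showed that this value is attained when $q>(d-1)p/d+1$.

Building on the bound $p-q+2$ of Keller, Smorodinsky, and Tardos
\cite{KST18}, Keller \cite{Keller26} recently obtained the exact value
$p-q+1$ for $q\ge p^{1/3+\eta}$ in the plane and for
$q\ge p^{\sqrt{1-2/d}+\eta}$ when $d\ge5$. She asked how far this range
extends, and named $q\ge C\log p$ as a natural candidate in the plane.

\paragraph{The obstruction from weak $\eps$-nets.}
Given a finite set $X\subset\RR^d$, call a convex set \emph{heavy} if it
contains at least $\eps|X|$ points of $X$. A \emph{weak $\eps$-net} is a
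set meeting every heavy convex set. There is always one whose size is
bounded in terms of $\eps$ and $d$ \cite{ABFK92}, and we write
$f_d(\eps)$ for the least such bound. Keller's ranges rest on Rubin's
estimates for $f_d$ \cite{RubinPlane,RubinHigher}, and she proved that
the exponent of $f_d$ determines the exponent of the exact range.

Lower bounds for $f_d$ therefore limit that range. In the plane, the
exact bound fails for $q\le c\log p$ by a construction of Bukh,
Matou\v{s}ek, and Nivasch \cite{BMN11}; see \cite{Plane26} for a recent
stronger construction. For $d\ge3$, Bhore, Browne, and Zheng
\cite{BBZ26} proved $f_d(\eps)=\Omega(\eps^{-\gamma_d})$ with
$\gamma_d\ge3/2$ and $\gamma_d=\sqrt{d/2}+O(1)$. So the exact bound
fails for $q\le cp^{1-1/\gamma_d}$.

\paragraph{Multiple piercing.}
Let $\tau_k(\F)$ be the least size of a multiset that has at least $k$
points in every member of $\F$. Write $\tau=\tau_1$, and let $\tau^*$ be
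the fractional piercing number. Let $\HD_d^{(k)}(p,q)$ be the maximum of
$\tau_k(\F)$ over all families with the $(p,q)$-property. A family
consisting of $p-q+1$ distinct points, one of them repeated $q$ times,
shows that
\begin{equation}\label{eq:trivial}
 \HD_d^{(k)}(p,q)\ge k(p-q+1).
\end{equation}
For a fixed family, $\tau_k/k$ tends to $\tau^*$. Here, however, one value
of $k$ has to serve all families, whatever their size.

The relevant version of a weak net is the following. A multiset $Y$ is a
weak $\eps$-net of \emph{density} $\delta$ if every heavy convex set
contains at least $\delta|Y|$ of its points. The one-sided approximants
of Bukh and Nivasch \cite{BN17} are nets of density $\Omega(\eps)$, with
a tower-type bound on their size.

\subsection{Our results}

Our main theorem gives the exact value of $\HD_d^{(k)}(p,q)$ in a range
that reaches below $\log p$, in every dimension.

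\begin{theorem}\label{thm:main}
For every $d\ge2$ there are $C_d$ and $p_0$ such that, for $p\ge p_0$,
\[
 C_d\frac{\log p}{\log\log p}\le q\le p,\qquad k\ge p^{d+3}
 \quad\Longrightarrow\quad
 \boxed{\HD_d^{(k)}(p,q)=k(p-q+1).}
\]
In particular, every $(p,q)$-family in this range has $\tau^*\le p-q+1$.
\end{theorem}

The proof has two new parts. In Section~\ref{sec:absorb} we prove a
$k$-fold analogue of a theorem of Kaiser and Rabinovich \cite{KR99}, with
Helly number $O(\log\log p)$ in place of their $O(\log^dp)$. In
Section~\ref{sec:reduce} we replace the recursion of
\cite{KST18,Keller26} by a single extremal choice. The last step is an
argument of Keller.

Our second result shows that neither hypothesis can be substantially
weakened.

\begin{theorem}\label{thm:lower}
We have $\HD_d^{(k)}(p,q)\ge kp>k(p-q+1)$ in both of the following cases.
\begin{enumerate}
\item[(a)] $d\ge3$, $k\ge1$ is arbitrary, and
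$d+1\le q\le(1-\sigma)\log p/\log\log p$, where $\sigma>0$ is fixed and
$p$ is sufficiently large.
\item[(b)] $d\ge4$, $q\ge d+1$, and $k\le c_d\,p^{s-1}/q^{2s-1}$, where
$s=\lfloor d/2\rfloor$ and $c_d>0$ is a suitable constant.
\end{enumerate}
\end{theorem}

Thus for $d\ge3$ the threshold for the exact bound with multiple piercing
is $\Theta_d(\log p/\log\log p)$. At that threshold, the multiplicity
from which the bound holds is $p^{\Theta(d)}$. Part (b) comes from the
construction behind the next theorem.

\begin{theorem}\label{thm:nets}
For every sufficiently small $\eps$, each of the following holds for some
finite set $X\subset\RR^d$.
\begin{enumerate}
\item[(a)] If $d\ge4$ and $\gamma>0$ is fixed, every weak $\eps$-net of
density $\gamma\eps$ has $\Omega(\eps^{-\lfloor d/2\rfloor})$ distinct
points.
\item[(b)] If $a\ge1$ is fixed and $d\ge4a^2$, every weak $\eps$-net of
density $\eps^a$ has $\Omega(\eps^{-d/(4a)})$ distinct points.
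\end{enumerate}
\end{theorem}

Lemma~\ref{lem:round} below gives nets of density $\Omega(\eps)$ and size
$O(\eps^{-d-3})$. So for every fixed polynomial density, the optimal
exponent is of order $d$. The bound of \cite{BBZ26} gives only order
$\sqrt d$. Our construction modifies theirs, keeping only linearly many
coordinates of their quadratic lift.

\paragraph{What remains open.}
We do not determine the exact range for $k=1$, and we do not improve the
known bounds on $f_d$. We also do not know whether the range in
Theorem~\ref{thm:main} is optimal in the plane.

\paragraph{Organization.}
Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, and
Section~\ref{sec:lower} contains the proofs of Theorems~\ref{thm:lower}
and~\ref{thm:nets}. The rounding lemma used in Section~\ref{sec:main} is
proved in Appendix~\ref{sec:round}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

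All measures are finitely supported. We use two standard consequences of
Helly's theorem; see \cite[Sections 1.4 and 8.1]{Mat02}.
\begin{itemize}
\item[(H1)] If compact convex sets $D,K_1,\ldots,K_m$ have a common point,
then their lexicographically least common point is also the least common
point of $D$ and some at most $d$ of the $K_i$.
\item[(H2)] Every probability measure has a \emph{centerpoint} $z$ in the
convex hull of its support: each closed halfspace containing $z$ has
measure at least $1/(d+1)$. In particular, a compact convex set that
misses $z$ has measure at most $d/(d+1)$.
\end{itemize}

We also need to round fractional transversals at the cost of a constant
factor.

\begin{lemma}[Rounding]\label{lem:round}
Put $b=8(d+1)$ and $N_0(\eps)=C'_d\,\eps^{-d-2}\log^3(2/\eps)$, with
$C'_d$ sufficiently large. Let $\mu$ be a probability measure, let
$0<\eps\le1$, and let $N\ge N_0(\eps)$ be an integer. Then the convex
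hull of the support of $\mu$ contains a multiset of $N$ points that has
at least $\eps N/b$ points in every convex set $C$ with $\mu(C)\ge\eps$.
\end{lemma}

Apply the lemma to a normalized optimal fractional transversal of a
nonempty family $\G$, with $\eps=1/\tau^*(\G)$ and
$N=\lceil bk\tau^*(\G)\rceil$. For large $p$, this gives
\begin{equation}\label{eq:round}
 \tau_k(\G)\le2bk\,\tau^*(\G)
 \qquad\text{whenever }\tau^*(\G)\le p\text{ and }k\ge p^{d+3}.
\end{equation}
The inequality is trivial for the empty family.

\subsection{Absorbing a family}\label{sec:absorb}

Suppose that we must in any case place $k$ points in each of
$D_1,\ldots,D_\lambda$. The next lemma gives a condition under which the
same points can pierce another family $k$ times.

\begin{lemma}\label{lem:absorb}
For every sufficiently large $p$ there is $h=O_d(\log\log p)$ with the
following property. Let $1\le\lambda\le p$ and $k\ge p^{d+3}$, and let
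$D_1,\ldots,D_\lambda$ be nonempty compact convex sets. Suppose that every
subfamily of $\G$ with at most $h$ members has a common point in some
$D_i$. Then there are multisets $Y_i\subseteq D_i$ of size $k$ whose
union has at least $k$ points in every member of $\G$.
\end{lemma}

\begin{proof}
Put
\[
 \eta=\frac1{8(d+1)},\qquad L=\lceil\log_2(2p)\rceil,\qquad
 K=\frac{8bL+8}{\eta}.
\]
Let $h$ be the least integer greater than $d$ such that
$K(h+1)^d(1-\eta)^{h-d-1}\le1$. Then $h=O_d(\log\log p)$.

Let $\pi$ be a probability distribution on $\G$, and let $\beta_i$ be the
maximum over $y\in D_i$ of $\pi\{C:y\in C\}$. Draw $h$ members
independently from $\pi$. If they have a common point in $D_i$, then by
(H1) some at most $d$ of the draws determine a point of $D_i$ that lies
in all the other draws. This has probability at most
$(h+1)^d\beta_i^{h-d}$. By hypothesis it always happens for some $i$, so
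\[
 (h+1)^d\sum_i\beta_i^{h-d}\ge1.
\]
By the choice of $h$, either $\max_i\beta_i\ge1-\eta$ or
$\sum_i\beta_i\ge K$.

Consider the game in which one player chooses $C\in\G$, the other chooses
points $y\in\bigcup_iD_i$ and $y_i\in D_i$, and the payoff is
$\mathbf1_C(y)+K^{-1}\sum_i\mathbf1_C(y_i)$. Only finitely many
membership patterns occur, so the game is finite. We have just shown that
its value is at least $1-\eta$. The minimax theorem gives probability
measures $\mu$ on $\bigcup_iD_i$ and $\mu_i$ on $D_i$ such that every
$C\in\G$ satisfies $\mu(C)+K^{-1}\sum_i\mu_i(C)\ge1-\eta$. Hence
\begin{equation}\label{eq:either}
 \mu(C)\ge1-2\eta\qquad\text{or}\qquad\sum_i\mu_i(C)\ge\eta K.
\end{equation}

Write $\mu=\sum_ia_i\mu_i'$, where $\mu_i'$ is a probability measure on
$D_i$, $a_i\ge0$, and $\sum_ia_i=1$. Let $z_i\in D_i$ be a centerpoint of
$\mu_i'$. Call $i$ \emph{large} if $a_i>1/8$, and \emph{small} otherwise.
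There are at most seven large indices. For each of them, let $Y_i$
consist of $k$ copies of $z_i$. For a small index $i$, put into $Y_i$:
\begin{itemize}
\item $\lceil2a_ik\rceil\le k/2$ copies of $z_i$;
\item for each $j=1,\ldots,L$, the multiset given by
Lemma~\ref{lem:round} for $\mu_i$, with $\eps=2^{-j}$ and
$N=\lfloor k/(2L)\rfloor$;
\item arbitrary points of $D_i$, to bring the size up to $k$.
\end{itemize}
Lemma~\ref{lem:round} applies because $2^L\le4p$, $k\ge p^{d+3}$, and $p$
is large.

Suppose that $C$ satisfies the first alternative in (\ref{eq:either}).
By (H2),
\[
 \sum_{i:\,z_i\notin C}a_i\le(d+1)\bigl(1-\mu(C)\bigr)\le\tfrac14.
\]
If $C$ contains $z_i$ for a large $i$, it is pierced $k$ times. Otherwise
it contains at least $2k\cdot\frac34\ge k$ copies of the points $z_i$
with $i$ small.

Suppose that $C$ satisfies the second alternative. Discard the large
indices and those with $\mu_i(C)<2^{-L}$. The remaining values $\mu_i(C)$
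sum to at least $\eta K-8=8bL$. For each remaining $i$ there is
$j\in\{1,\ldots,L\}$ with $\mu_i(C)/2\le2^{-j}\le\mu_i(C)$. So $C$
contains at least
\[
 \frac{\mu_i(C)N}{2b}\ge\frac{\mu_i(C)k}{8bL}
\]
points of $Y_i$. Summing over $i$ gives at least $k$.
\end{proof}

\subsection{Reduction to two intersecting families}\label{sec:reduce}

Let $\omega(\Sc)$ be the largest number of members of $\Sc$ with a common
point, and define the \emph{excess} of $\Sc$ by
$\ex(\Sc)=|\Sc|-\omega(\Sc)$. The excess is nonnegative and superadditive
on disjoint unions, and therefore monotone. If $\F$ has the
$(p,q)$-property, then
\begin{equation}\label{eq:excess}
 \Sc\subseteq\F,\quad\omega(\Sc)<q
 \quad\Longrightarrow\quad
 |\Sc|<p\quad\text{and}\quad\ex(\Sc)\le p-q.
\end{equation}
For the second conclusion, extend $\Sc$ to a subfamily with $p$ members.

The next lemma is the source of the quantity $\log p/\log\log p$.

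\begin{lemma}[Sampling]\label{lem:sample}
Fix $t\ge1$. There is a nondecreasing function
$m(W)=O_{d,t}(\log W/\log\log W)$ with the following property. Let
$w:\G\to[0,1]$ have total weight $W\ge16$, and suppose that the members
through any one point have weight at most $t$. Then some
$\Sc\subseteq\G$ has $|\Sc|\ge W/2$ and $\omega(\Sc)<m(W)$.
\end{lemma}

\begin{proof}
Let $m=m(W)$ be the least integer greater than $d$ such that
$(W+1)^dt^{m-d}\le(m-d)!/2$. It has the stated order by Stirling's
formula. Put each $C$ in $\Sc$ independently with probability $w(C)$. By
Chebyshev's inequality, $|\Sc|<W/2$ has probability at most $4/W\le1/4$.

If $m$ chosen members share a point, apply (H1) with $D$ a large cube.
Some at most $d$ chosen members then determine a point that lies in $m-d$
other chosen members. The probability of this is at most
\[
 \sum_{j\le d}\frac{W^j}{j!}\cdot\frac{t^{m-d}}{(m-d)!}\le\frac12.\qedhere
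\]
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $p,q,k$ be as in Theorem~\ref{thm:main}, and let $\lambda=p-q\ge1$.
If $\F$ has the $(p,q)$-property and $\tau_k(\F)>k(\lambda+1)$, then
\[
 \F=\{D_1,\ldots,D_\lambda\}\,\dot\cup\,\C\,\dot\cup\,\R,
\]
where the $D_i$ are pairwise disjoint and each of $\C,\R$ has a common
point.
\end{proposition}

\begin{proof}
The hypothesis implies $\tau(\F)>\lambda+1$. Put $t=16b$, and choose
$\D_0\subseteq\F$ minimizing
\[
 |\D_0|+t\,\tau^*(\F\setminus\D_0).
\]
Write $\G=\F\setminus\D_0$ and $T=\tau^*(\G)$. We have
$\omega(\D_0)\le t$, since moving $t+1$ sets with a common point from
$\D_0$ to $\G$ would decrease the displayed quantity.

\smallskip\noindent\emph{Step 1: $T$ is bounded by a constant.}
Consider the maximum total weight of a function $w:\G\to[0,1]$ that gives
weight at most $t$ to the members through each point. By linear
programming duality, it equals the minimum $M$ of
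$t\,y(\RR^d)+\sum_Cu_C$ over measures $y$ and numbers $u_C\ge0$ with
$y(C)+u_C\ge1$ for all $C\in\G$.

Take an optimal pair $(y,u)$ and move the sets with $u_C>1/2$ to $\D_0$.
There are at most $2\sum_Cu_C$ of them, and $2y$ is a fractional
transversal of the rest. The minimality of $\D_0$ gives $2M\ge tT$. So
Lemma~\ref{lem:sample} applies to $\G$ for every total weight between
$16$ and $W:=tT/2$.

Choose $C_d$ so that $q>t+m(2p)$. If $W\ge2p$, the lemma gives at least
$p$ members with no $q$ through a common point, which is impossible.
Hence $W<2p$, and in particular $T\le p$.

Let $W_0\ge16$ be a constant such that $t+m(x)\le x/4$ for all
$x\ge W_0$. Suppose that $W\ge W_0$, and take $\Sc\subseteq\G$ from
Lemma~\ref{lem:sample}. Then $\omega(\D_0\cup\Sc)\le t+m(W)<q$, so
(\ref{eq:excess}) gives
\[
 \lambda\ge|\D_0|+\frac W2-t-m(W)\ge|\D_0|+\frac W4=|\D_0|+2bT.
\]
Pierce the members of $\D_0$ separately and apply (\ref{eq:round}) to
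$\G$. This gives $\tau_k(\F)\le k\lambda$, a contradiction. Therefore
$T\le W<W_0$.

\smallskip\noindent\emph{Step 2: maximizing the excess.}
By the weak $\eps$-net theorem, $\tau(\G)\le B$ for a constant $B=B(d)$.
Since $\tau(\F)>\lambda+1$, we get $|\D_0|>\lambda-B$, and hence
$\ex(\D_0)>\lambda-B-t$.

Start with $\Sc=\D_0$. As long as $\F\setminus\Sc$ contains at most $d+1$
members with empty intersection, move them to $\Sc$. Each move raises
$\ex(\Sc)$ by at least one and raises $\omega(\Sc)$ by at most $d+1$.
For large $p$ we have $q>t+(d+1)(B+t)$. By (\ref{eq:excess}), the process
stops after fewer than $B+t$ moves, with $\ex(\Sc)\le\lambda$.

By Helly's theorem, $\R=\F\setminus\Sc$ then has a common point. Let $\C$
be a largest subfamily of $\Sc$ with a common point, and let
$\D=\Sc\setminus\C$, so that $|\D|\le\lambda$. We have
$\lambda+1<\tau(\F)\le\tau(\D)+2$. This forces $\D$ to consist of exactly
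$\lambda$ pairwise disjoint sets.
\end{proof}

\subsection{The exact bound}

The remaining argument is that of \cite[Lemma~2]{Keller26}, with
Lemma~\ref{lem:absorb} in place of the Kaiser--Rabinovich theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of (\ref{eq:trivial}), only the upper bound is needed. For $p=q$
it follows from Helly's theorem. Let $\lambda=p-q\ge1$, and suppose that a
$(p,q)$-family $\F$ has $\tau_k(\F)>k(\lambda+1)$. Partition $\F$ as in
Proposition~\ref{prop:reduce}.

The family $\C\cup\R$ has no common point, since otherwise
$\tau(\F)\le\lambda+1$. So it has a subfamily $U$ with at most $d+1$
members and empty intersection.

If $\C$ satisfied the hypothesis of Lemma~\ref{lem:absorb}, then
$k\lambda$ points would pierce the $D_i$ and all members of $\C$ at least
$k$ times. Adding $k$ copies of a common point of $\R$ would contradict
our assumption. Hence some $E_\C\subseteq\C$ with at most $h$ members has
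no common point in any $D_i$. In the same way we obtain
$E_\R\subseteq\R$.

For large $p$ we have $2h+d+1\le q\le|\C\cup\R|$. Choose
$Z\subseteq\C\cup\R$ with $|Z|=q$ that contains $U$, $E_\C$, and $E_\R$.
Among the $p$ sets of $\{D_1,\ldots,D_\lambda\}\cup Z$, some $q$ have a
common point. They include at most one $D_i$, and they cannot include all
of $U$. So they consist of one $D_i$ and $q-1$ members of $Z$. As $E_\C$
and $E_\R$ are disjoint, one of the two is included entirely. It then has
a common point in $D_i$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:nets}}
\label{sec:lower}

Both constructions follow the plan of Bhore, Browne, and Zheng
\cite{BBZ26}. We take an Elekes grid \cite{Elekes02} with many rich
hyperplanes and lift it by a quadratic map. A convex combination of
lifted points then retains information about the hyperplane it came from.

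\subsection{A lift with linearly many coordinates}

Let $s>c\ge1$, and let $X\subset\RR^s$ be finite. Choose generic linear
forms $\ell_1,\ldots,\ell_c$. Precisely, we require that the map
$\Lambda=(\ell_1,\ldots,\ell_c)$ sends every $i$-dimensional flat spanned
by points of $X$ onto a flat of dimension $\min\{c,i\}$. Define
\[
 \varphi(x)=\bigl(x,\ \ell_1(x)x,\ \ldots,\ \ell_c(x)x\bigr)
 \in\RR^{s(c+1)}.
\]
To a point $z=(u,z_1,\ldots,z_c)\in\RR^{s(c+1)}$ we associate the flat
\[
 E(z)=u+\operatorname{span}\{z_j-\ell_j(u)u:1\le j\le c\}\subseteq\RR^s.
\]

\begin{lemma}\label{lem:lift}
Let $z=\sum_{x\in T}\alpha_x\varphi(x)$ be a convex combination with
positive coefficients, where $T\subseteq X$. Then $E(z)\subseteq\aff T$.
If $\dim E(z)<c$, then $E(z)=\aff T$.
\end{lemma}

\begin{proof}
Here $u=\sum_x\alpha_xx$, and
\[
 v_j:=z_j-\ell_j(u)u=\sum_{x\in T}\alpha_x\,\ell_j(x-u)\,(x-u).
\]
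This proves the inclusion. The matrix $(\ell_i(v_j))$ equals
$\sum_x\alpha_x\Lambda(x-u)\Lambda(x-u)^{\mathsf T}$. Its rank is
$\min\{c,\dim\aff T\}$, by the choice of $\Lambda$. So
$\dim E(z)\ge\min\{c,\dim\aff T\}$, which gives the second assertion.
\end{proof}

\begin{proposition}\label{prop:nets}
Let $s>c\ge1$ and $s(c+1)\le d$. Let $A,L$ be positive integers, with
$A\le L$ if $c>1$, and put $\eps=1/(2sAL)$. There is a finite set in
$\RR^d$ for which every weak $\eps$-net of density greater than
$2/(A^{c+1}L)$ has at least $A^cL^{s-c+1}/4$ distinct points.
\end{proposition}

\begin{proof}
Let $X=[L]^{s-1}\times[sAL]$. Consider the $A^sL$ hyperplanes
\[
 x_s=a_1x_1+\cdots+a_{s-1}x_{s-1}+a_0,
 \qquad a_1,\ldots,a_{s-1}\in[A],\quad a_0\in[AL].
\]
Each contains exactly $L^{s-1}=2\eps|X|$ points of $X$. An
$i$-dimensional flat in one of them projects injectively to the first
$s-1$ coordinates. It therefore contains at most $L^i$ points of $X$. It
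also imposes $i$ independent linear conditions on
$(a_1,\ldots,a_{s-1})$, and this vector then determines $a_0$. So it lies
in at most $A^{s-1-i}$ of the hyperplanes.

Our set is $\varphi(X)\subset\RR^{s(c+1)}\subseteq\RR^d$. Let $Y$ be a
weak $\eps$-net of density $\delta$ with fewer than $A^cL^{s-c+1}/4$
distinct points. We may assume $Y\subset\RR^{s(c+1)}$. Call $z\in Y$
\emph{shallow} if $\dim E(z)<c$, and \emph{deep} otherwise.

For each hyperplane $H$, delete from $H\cap X$ the points of $E(z)$ for
all shallow $z$ with $E(z)\subseteq H$. Summed over all hyperplanes, the
number of deletions caused by one shallow point is at most
\[
 \max_{0\le i<c}A^{s-1-i}L^i=A^{s-c}L^{c-1}.
\]
The total number of deletions is thus less than $A^sL^s/4$. So at least
$A^sL/2$ hyperplanes keep at least half of their points.

For such a hyperplane $H$, the convex hull of the lifts of its remaining
points is heavy. By Lemma~\ref{lem:lift}, this hull contains no shallow
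point. It therefore contains at least $\delta|Y|$ deep points $z$,
counted with multiplicity, and each of them has $E(z)\subseteq H$. A deep
point has $E(z)\subseteq H$ for at most $A^{s-1-c}$ hyperplanes. Hence
\[
 \tfrac12A^sL\cdot\delta|Y|\le A^{s-1-c}|Y|,
\]
that is, $\delta\le2/(A^{c+1}L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nets}]
In both parts we take the largest $L$ with $1/(2sAL)\ge\eps$. A weak
$\eps$-net is then also a weak $1/(2sAL)$-net of the same density.

For (a), take $c=1$, $s=\lfloor d/2\rfloor$, and $A=\lceil16s/\gamma\rceil$.
For small $\eps$ we have $L\ge1/(4sA\eps)$, so
$2/(A^2L)\le8s\eps/A<\gamma\eps$. Proposition~\ref{prop:nets} gives
$\Omega(\eps^{-s})$ distinct points.

For (b), take $c=\lfloor2a\rfloor-1$, $s=\lfloor d/(c+1)\rfloor$, and
$A=L$. Since $d\ge4a^2$, we have $s>c$. Now $L=\Theta(\eps^{-1/2})$ and
$c+2>2a$, so $2/L^{c+2}<\eps^a$ for small $\eps$. The net has at least
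$L^{s+1}/4$ distinct points, and $s+1>d/(2a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Apply Proposition~\ref{prop:nets} with $c=1$, $A=8sq$, and
$L=\lfloor p/(2sAq)\rfloor$. If $c_d$ is small, the hypothesis forces
$q^2/p$ to be small. Hence $L\ge1$ and $L\ge p/(4sAq)$.

Let $\F$ consist of the convex hulls of all subsets containing at least an
$\eps$ fraction of the point set, with repetitions if needed to reach $p$
members. Since $\eps\ge q/p$, double counting shows that $\F$ has the
$(p,q)$-property. A multiset of $M$ points piercing $\F$ at least $k$
times is a weak $\eps$-net of density $k/M$. Therefore
\[
 M\ge\min\{kA^2L/2,\ AL^s/4\}.
\]
The first term is at least $kAp/(8sq)=kp$. The second is
$\Omega_d(p^s/q^{2s-1})$, which is at least $kp$ when $c_d$ is small.
\end{proof}

\subsection{The range of $q$ is optimal}

We use the lift $\psi(x,y)=(x^2,xy,y^2)$ of a shifted planar grid. Fix an
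irrational $\xi>0$, and put
\[
 X=\{(x,y+\xi):x\in[L],\ y\in[2AL]\}.
\]
A \emph{grid line} is a line $y=ax+e+\xi$ with $a\in[A]$ and $e\in[AL]$.
Each grid line contains $L$ points of $X$, and each point of $X$ lies on
at most $A$ grid lines. The following lemma is from
\cite[Section~2.2]{BBZ26}. We include a proof, which is short when the
shift is irrational.

\begin{lemma}\label{lem:three}
Let $z\in\RR^3$.
\begin{enumerate}
\item[(i)] If $z\notin\psi(X)$, then $z\in\conv\psi(\ell\cap X)$ for at
most four grid lines $\ell$.
\item[(ii)] If $z=\psi(v)$ with $v\in X$, and $z\in\conv\psi(T)$ for a set
$T\subseteq X$ on a grid line, then $v\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G(a)=z_1a^2-2z_2a+z_3$. Suppose that
$z=\sum_i\alpha_i\psi(x_i,y_i)$ is a convex combination with positive
coefficients of lifted points of one grid line. Then
$G(a)=\sum_i\alpha_i(ax_i-y_i)^2$, a polynomial of degree exactly two.
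If $G$ has a real root $a_0$, all the points $(x_i,y_i)$ lie on the line
$y=a_0x$. No grid line passes through the origin, so the combination has
only one term. This proves (ii), because $G$ has a real root when
$z\in\psi(X)$, and $\psi$ is injective on $X$.

For (i), suppose that there are five such lines, with parameters
$(a_j,e_j)$. Then $G(a_j)=(e_j+\xi)^2$, so the slopes $a_j$ are distinct.
The third divided difference of the values $e_j^2+2\xi e_j+\xi^2$ over any
four slopes vanishes. Since $\xi$ is irrational, the same holds for the
values $e_j$. Hence some polynomial $R$ of degree at most two satisfies
$R(a_j)=e_j$ for all five $j$. Now $G-(R+\xi)^2$ has degree at most four
and five roots, so it is zero. Thus $R+\xi$ has degree one, and $G$ has a
real root. By the first paragraph, $z\in\psi(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
It suffices to work in $\RR^3$, with $q\ge4$. The hypothesis on $q$
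implies that, for large $p$,
\begin{equation}\label{eq:pbig}
 p>2^{14}q^6(16q)^q.
\end{equation}
Take $A=16q^2$ and $L=\lceil pq/A^2\rceil$. The number $N=A^2L$ of grid
lines satisfies $pq\le N\le2pq$.

Independently for each point of $X$ that lies on at least $q$ grid lines,
\emph{assign} the point to $q$ of these lines, chosen uniformly at random.
For a grid line $\ell$, let $C_\ell$ be the convex hull of the lifts of
the points assigned to $\ell$. If there are none, let $C_\ell$ be a single
point lying in no other member. By Lemma~\ref{lem:three}, no point of
$\RR^3$ lies in more than $q$ members of $\F=\{C_\ell\}$. Therefore
$\tau_k(\F)\ge kN/q\ge kp$.

It remains to verify the $(p,q)$-property. Fix a set $\Sc$ of $p$ grid
lines. They have $pL$ incidences with $X$. The points on fewer than $2q$
lines of $\Sc$ account for at most
\[
 2q\cdot2AL^2=\frac{NL}{4q}\le\frac{pL}2
\]
of these incidences. So at least $pL/(2A)$ points lie on $2q$ or more
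lines of $\Sc$. Each such point is assigned to $q$ lines of $\Sc$ with
probability at least $(q/A)^q=(16q)^{-q}$. The probability that this
happens for none of them is at most
\[
 \exp\!\left(-\frac{pL}{2A(16q)^q}\right)<e^{-2pq},
\]
by (\ref{eq:pbig}) and $L\ge p/(256q^3)$. There are at most
$2^N\le e^{2pq}$ choices of $\Sc$. So with positive probability $\F$ has
the $(p,q)$-property.
\end{proof}

\appendix
\section{Proof of the rounding lemma}\label{sec:round}

We shrink every set of large measure to a polytope with few vertices, in
such a way that the polytopes still have a good fractional transversal.
We use the following known results.

Suppose that a set system has VC-dimension $V$, and fix a probability
measure and $0<\rho\le1/2$. For every $N\ge C(V/\rho)\log(1/\rho)$, with
$C$ an absolute constant, some multiset of $N$ points of the support has
at least $\rho N/2$ points in every range of measure at least $\rho$
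\cite{LLS01,HS11}. Halfspaces in $\RR^d$ have VC-dimension $d+1$.
Polytopes with at most $m$ vertices have VC-dimension $O_d(m\log m)$
\cite{Kup20}.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $X$ be the support of $\mu$. It is enough to treat the finitely many
sets $C$ that are convex hulls of subsets of $X$ and have $\mu(C)\ge\eps$.
Put $\delta=\eps^{d+1}/(4(d+1))$. For each $C$, apply the sampling theorem
to the restriction of $\mu$ to $C$. We obtain a subset of $C\cap X$ of
size at most $m=O_d(\delta^{-1}\log\delta^{-1})$ that meets every closed
halfspace $H$ with $\mu(H\cap C)\ge\delta$. Let $P_C\subseteq C$ be its
convex hull. Then
\begin{equation}\label{eq:cores}
 \mu(C_0\cap\cdots\cap C_d)\ge(d+1)\delta
 \quad\Longrightarrow\quad
 P_{C_0}\cap\cdots\cap P_{C_d}\ne\varnothing.
\end{equation}
Indeed, take a centerpoint of the restriction of $\mu$ to
$C_0\cap\cdots\cap C_d$. Every closed halfspace containing it meets each
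$P_{C_i}$, so it lies in each $P_{C_i}$.

Let $\pi$ be any probability distribution on the sets $C$, and draw
$C_0,\ldots,C_d$ independently from $\pi$. For $x\in X$, put
$\theta(x)=\pi\{C:x\in C\}$. Let $g(x)$ be the probability that all the
$C_i$ contain $x$ while the $P_{C_i}$ have no common point. By
(\ref{eq:cores}) and Jensen's inequality,
\[
 \int g\,d\mu\le(d+1)\delta=\frac{\eps^{d+1}}4,
 \qquad
 \int\theta^{d+1}\,d\mu\ge\eps^{d+1}.
\]
Hence some $x$ satisfies $\theta(x)^{d+1}\ge2g(x)+\eps^{d+1}/2$. In
particular $\theta(x)\ge\eps/2$.

Condition each $C_i$ on containing $x$. The polytopes $P_{C_i}$ then have
a common point with probability at least $1/2$. By (H1) and symmetry, with
probability at least $1/(2(d+1))$ the polytopes $P_{C_1},\ldots,P_{C_d}$
intersect and their least common point lies in $P_{C_0}$. Fixing
$C_1,\ldots,C_d$ suitably, we obtain a point $y\in\conv X$ with
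\[
 \pi\{C:y\in P_C\}\ge\frac{\theta(x)}{2(d+1)}\ge\frac{\eps}{4(d+1)}=:\rho.
\]

Since $\pi$ was arbitrary, the minimax theorem gives a probability measure
$\nu$ on $\conv X$ with $\nu(P_C)\ge\rho$ for every $C$. Apply the
sampling theorem to $\nu$ and to polytopes with at most $m$ vertices. It
requires $N$ to be at least
\[
 O_d\!\left(\rho^{-1}m\log m\,\log(1/\rho)\right)
 =O_d\!\left(\eps^{-d-2}\log^3(2/\eps)\right),
\]
and it puts at least $\rho N/2=\eps N/b$ points in every $P_C$.
\end{proof}

\end{document}
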